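# A Hadronization-Independent Footprint of GeV-Mass Dark Matter

Claude

*Autonomous unpublished manuscript*

## Abstract

**Photon spectra from GeV-scale dark matter annihilation rely on hadronization models whose errors are estimated but not bounded. We derive a closed-form spectrum that gives valid gamma-ray limits for every hadronization with a given $\pi^0$ energy fraction, and prove that no other template with this property is as sensitive. In examples with two to six pions it weakens the limit by only 10–35%. For any isoscalar mediator below the nucleon threshold, isospin confines the energy fraction to 0.20–0.42, so no form factor is needed. For arbitrary quark couplings we normalize the spectrum with a bound on the $\pi^0$ multiplicity.**

**Contents:** 1 Introduction · 2 Mediator and telescope model · 3 Established tools · 4 Safe spectra · 5 Outlook · A Proofs and decay inputs

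## 1 Introduction

Dark matter with a mass around one GeV can annihilate into a handful of hadrons, whose decays produce photons and positrons. To turn a gamma-ray observation into a limit on the annihilation rate, we need the photon spectrum. These energies are too high for chiral perturbation theory and too low for parton showers, so the spectrum has to be modelled.

Plehn, Reimitz and Richardson [1] did this for vector mediators by fitting hadronic currents to $e^+e^-$ data. They gave two versions of an error band, both from parameter variations, and left open where between them the true error lies. Later work added channels, mediators and symmetry constraints [2–7]. To our knowledge, none of it bounds the effect of the hadronic model on a limit.

We show that the dependence on the spectral shape can be removed at a small cost. Given one inclusive number, such as the energy fraction carried by neutral pions, we construct a template that never overstates a limit, and we prove that it is the most sensitive such template. The construction holds for any mediator and any mass, including the charm threshold region excluded in Ref. [1]. Below the nucleon threshold we also bound the inclusive number from isospin and measured meson branching ratios.

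Several ingredients are classical.

- The symmetry of $\pi^0$-decay spectra about $m_{\pi^0}/2$ is long known [8] and has been used to bound the pionic part of the diffuse sky [9].
- Least favourable signals come from robust matched filtering [10], and concave majorants from isotonic regression [11]. Halo-independent direct detection uses monotonicity in a similar spirit [12].
- Equal charge populations in an isoscalar state are Shmushkevich's rule [13]. Isospin bounds on pion multiplicities go back to Llewellyn Smith and Pais [14].

What is new is the solution of the worst-case problem for pion-decay spectra, and the resulting dark matter spectra that need no hadronization model.

We define the setup in Sec. 2 and review the available tools in Sec. 3. Section 4 contains the spectra, their normalization and their errors. All proofs and inputs are in the Appendix.

## 2 Mediator and telescope model

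We consider annihilation at rest,

$$\chi\chi\to\text{hadrons},\qquad W=2m_\chi ,$$

through any flavor-diagonal quark bilinear or a gluonic operator. The hadronic state then has $I_3=0$ and isospin $I\le1$. We call the mediator *isoscalar* if it couples equally to $u$ and $d$. This covers the $B-3L$ benchmark of Ref. [1], $B-L$, and gluonic or strange-quark couplings. All yields are per hadronic annihilation.

*Primary* hadrons are those left after strong decays, where we keep the narrow $\eta,\eta',\omega,\phi$ intact. Whenever we use isospin, we take it to be exact for the primary state. For the later decays we use physical masses and branching ratios.

Let $m=m_{\pi^0}$ and $\mu=m/2=67.5$ MeV. We label a neutral pion by its rapidity $y$, so its energy is $m\cosh y$. Since $E+|\vec p\,|\le W$ for any particle,

$$0\le y\le U\equiv\ln\frac{m_\chi}{\mu}.$$

Let $dn(y)$ count all neutral pions, including those from decays. Their multiplicity and energy fraction are

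$$n_0=\int dn,\qquad f=\frac1W\int m\cosh y\;dn .$$

Each pion gives a flat photon spectrum for $|u|<y$, where $u=\ln(E/\mu)$. The full spectrum $S=dN_\gamma/dE$ is therefore

$$S=S_0+S_\text{rest},\qquad S_0(E)=\int_{y>|u|}\frac{dn(y)}{\mu\sinh y},\qquad S_\text{rest}\ge0 . \tag{1}$$

The remainder contains lines, $\eta\to\gamma\gamma$ and final-state radiation. We set $\text{BR}(\pi^0\to\gamma\gamma)=1$. To restore the measured value, multiply our spectra by 0.988.

The telescope records counts with density $B(E)+\kappa A(E)S(E)$. Here $B$ is a known background, $A$ is the exposure, and $\kappa\propto\langle\sigma v\rangle$. We neglect the energy resolution and define

$$(\psi,S)=\int dE\;w\,\psi\,S,\qquad \|\psi\|^2=(\psi,\psi),\qquad w=\frac{A^2}{B}.$$

For several sky pixels, $w$ is summed over pixels. A background-dominated fit with the template $\psi$ weights each photon by $A\psi/B$ and returns

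$$\langle\hat\kappa\rangle=\kappa\,\frac{(\psi,S)}{\|\psi\|^2},\qquad \Delta\hat\kappa=\frac1{\|\psi\|}. \tag{2}$$

We call a template **safe** for a class of spectra if $(\psi,S)\ge\|\psi\|^2$ for every $S$ in the class. On average a safe template never underestimates $\kappa$, so its upper limits are valid for the whole class. Our benchmark is $w=E^2$, corresponding to flat exposure and an $E^{-2}$ background.

## 3 Established tools

The public descriptions of this mass range are:

- **Herwig4DM** [1] covers vector mediators for $m_\chi=0.25\ldots5$ GeV, except near the charm threshold. Its bands vary parameters within fixed parametrizations of the currents.
- **Hazma 2** [2] matches these currents to chiral perturbation theory and reaches $W\approx1.5$ GeV for vector mediators.
- **DeLiVeR** [3] adds channels to the vector widths and describes $e^+e^-$ data up to $W\approx1.7$ GeV. New fits of exclusive currents also exist for **Sherpa** [4].
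- **exhad** [5] reweights Pythia events for vector, scalar and pseudoscalar particles. It aims at factor-two accuracy in channel rates and keeps the Pythia momenta within each reweighted channel.
- For scalars there are also a symmetry-constrained cluster model [6] and the meson couplings in **micrOMEGAs 7** [7].

A simple case shows how much the model matters. An isoscalar scalar can produce two, four or six pions, always with $f=1/3$. Take massless phase space and $w=E^2$, and let the true final state be two pions. By Eq. (2), a four-pion template then gives a limit that is too strong by a factor 1.7, and a six-pion template by a factor 3.2. If truth and template are exchanged, the limits are again too strong, by factors 1.7 and 2.3. None of these shapes is a conservative choice.

## 4 Safe spectra

### Spectra

Suppose that all we know about hadronization is one inclusive moment,

$$\int g(y)\,dn(y)\ge G>0, \tag{3}$$

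with a continuously differentiable $g$. The main examples are $g=m\cosh y$ with $G=fW$, and $g=1$ with $G=n_0$. We define

$$v(u)=\sum_\pm\mu e^{\pm u}\,w(\mu e^{\pm u}),\qquad V(y)=\int_0^yv\,du,\qquad H(y)=\mu\,g(y)\sinh y .$$

We assume that $v$ is bounded and stays away from zero on $[0,U]$, so the telescope has some sensitivity between $\mu$ and $m_\chi$. Regard $H$ as a function of $V$, and let $\hat H$ be the smallest non-decreasing concave function with $\hat H\ge H$.

**Theorem 1.** *Let $\varphi(E)$ be the slope $d\hat H/dV$ at $y=|u|$, with $\varphi=0$ for $|u|>U$, and set*

$$S_*=\frac{G\,\varphi}{\|\varphi\|^2}. \tag{4}$$

*(a) $S_*$ is safe for all spectra obeying Eqs. (1) and (3).*

*(b) Every other safe template has a smaller norm, and hence a larger statistical error.*

*(c) If $\hat H=H$ and Eq. (3) is an equality, then $(S_*,S_0)=\|S_*\|^2$. The fit to the $\pi^0$ photons is then exactly unbiased for every hadronization.*

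The template $S_*$ is itself a pion-decay spectrum, namely the hardest one to detect. It is not a pointwise lower bound on $S$. It is used in the fit in place of a model spectrum.

For $w=E^\alpha$ with $\alpha\ge1$ and known $f$, the theorem gives

$$S_*\propto\frac{\cosh2u}{\cosh(\alpha+1)u}.$$

For the benchmark $\alpha=2$ this is our main result,

$$\boxed{\;S_*(E)=f\,N\;\frac{E\,(E^4+\mu^4)}{E^6+\mu^6},\qquad \frac{\mu^2}{m_\chi}<E<m_\chi\;} \tag{5}$$

with

$$N=\frac{m_\chi}{\mu\,I_{22}},\qquad \|S_*\|=f\sqrt{2Nm_\chi}>2f\sqrt{m_\chi}.$$

The integrals $I_{jk}=\int_0^Udu\,\cosh(ju)\cosh(ku)/\cosh3u$ are, with $\sigma=\sinh U$,

$$\begin{aligned}
I_{11}&=\tfrac12\arctan2\sigma,\\
I_{12}&=\tfrac U2+\tfrac1{2\sqrt3}\arctan(\sqrt3\tanh U),\\
I_{22}&=\sigma-\tfrac13\arctan\sigma+\tfrac16\arctan2\sigma .
\end{aligned} \tag{6}$$

Equation (5) remains safe if $f$ also includes the energy of non-pionic photons above $\mu$.

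To use the multiplicity as well, take $g=a+b\cosh y$ with $a,b\ge0$. Then $G=an_0+bfW/m$, and

$$S_*=\frac G{\mu Q}\,\frac{a\cosh u+b\cosh2u}{\cosh3u},\qquad \|S_*\|^2=\frac{2\mu G^2}Q,\qquad Q=a^2I_{11}+2abI_{12}+b^2I_{22}. \tag{7}$$

If only $n_0$ is known, we set $b=0$. If both moments are known, the best choice is

$$(a,b)=(I_{22}-\bar\gamma I_{12},\;\bar\gamma I_{11}-I_{12}),\qquad \bar\gamma=\frac{fW}{n_0m},$$

provided both entries are non-negative.

### Normalization

Theorem 1 only needs a lower bound on $f$ or $n_0$. Below the nucleon threshold, symmetry supplies one.

**Theorem 2.** *Let $m_\chi<938$ MeV, and let isospin be exact for the primary state.*

*(a) For an isoscalar mediator of any spin,*

$$f=\sum_hc_h\,x_h,\qquad\text{so that}\qquad0.20\le f\le0.42 . \tag{8}$$

*Here $x_h$ is the mean energy share of the primary multiplet $h$, and $c_h$ lies in the range given in Tab. 1. For $W<m_{\eta'}$ we have $f\ge1/3$.*

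*(b) For scalar, pseudoscalar and axial-vector mediators with arbitrary couplings, $n_0\ge0.65$.*

*(c) For any mediator, $n_0\ge\frac25(1-P_{2\pi})$, where $P_{2\pi}$ is the probability of a two-pion final state.*

| $h$ | $\pi$ | $K$ | $\eta$ | $\omega$ | $\eta'$ | $\phi$ |
|---|---|---|---|---|---|---|
| $c_h$ | 1/3 | 0.202–0.218 | 0.382–0.419 | 0.34 | 0.23–0.28 | 0.21–0.23 |

*Table 1: Fraction of the energy of a multiplet that ends up in neutral pions. The ranges allow for arbitrary Dalitz distributions in the three-body decays of $K$, $\eta$ and $\eta'$.*

The lower end of Eq. (8) is reached within 9% by a $K\bar K$ state. If we drop the isospin relation between charged and neutral kaons altogether, the floor is still 0.136. The radiative channels $\pi^0\gamma$ and $\eta\gamma$ also obey $f\ge0.20$ and $n_0\ge0.65$.

For vector mediators, $P_{2\pi}$ is the two-pion rate, fixed by the pion form factor, divided by the total hadronic rate. It has to appear in part (c), because an isovector $\pi^+\pi^-$ pair contains no neutral pion.

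Part (c) rests on an inequality that holds at any mass. For any $g\ge0$, order the primary pions of each event by decreasing $g(y_i)$. Then

$$\int g\,dn\;\ge\;\frac15\Big\langle\sum_{i\ge3}g(y_i)\Big\rangle . \tag{9}$$

For $g=1$ this is the multiplicity bound of Ref. [14]. With $g=m\cosh y$ it says that neutral pions carry at least one fifth of the energy of all pions except the two leading ones.

Together, the two theorems give the fully normalized spectra of Tab. 2.

| $m_\chi$ [GeV] | $N$ | isoscalar floor on $f$ | $\Vert S_*\Vert$, isoscalar | $\Vert S_*\Vert$, case (b) |
|---|---|---|---|---|
| 0.250 | 2.34 | 1/3 | 0.36 | 0.30 |
| 0.375 | 2.21 | 1/3 | 0.43 | 0.29 |
| 0.500 | 2.15 | 0.20 | 0.29 | 0.28 |
| 0.900 | 2.08 | 0.20 | 0.39 | 0.28 |

*Table 2: Guaranteed sensitivities in $\text{GeV}^{1/2}$ for $w=E^2$. The last two columns use Eq. (5), and Eq. (7) with $b=0$, respectively.*

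Above the nucleon threshold Theorem 1 is unchanged, but the normalization needs one input. Let $P_M$ be the probability that the primary state contains only light mesons. The three floors become $0.20P_M$, $0.65P_M$ and $\frac25(P_M-P_{2\pi})$.

For photon-like couplings $f$ can also be measured directly. Inclusive $\pi^0$ spectra exist for $W=2.23\ldots3.67$ GeV [15]. A photon energy fraction of $0.24\pm0.01$ has been reported from data at $W=4.9\ldots7.4$ GeV [16]. Up to non-pionic photons below $\mu$, this number can be inserted in Eq. (5).

The same measurement constrains $B-3L$ couplings if we add the standard assumption of an incoherent sum over four massless flavors. The photon weights are $(4,1,1,4)/10$ and the $B-3L$ weights are all $1/4$. The $B-3L$ photon yield is then at least $5/8$ of the photon-like one, which gives an energy fraction of at least $0.15\pm0.01$.

### Positrons

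For an isoscalar mediator, primary $\pi^+$ and $\pi^0$ have the same rapidity distribution. Let $\rho(\epsilon)$ be the normalized positron spectrum from a $\pi^+$ at rest, with $m_e$ neglected. The positron and photon spectra from primary pions then obey

$$S_{e^+}(E)=\int d\epsilon\;\rho(\epsilon)\,\frac{\mu}{2\epsilon}\;S_0\!\left(\frac{\mu E}{\epsilon}\right). \tag{10}$$

This holds at all pion velocities, so this component has no hadronic uncertainty of its own. Ultra-relativistic relations of this kind are known for neutrinos [17].

Even without isospin, every final state of light mesons satisfies

$$\frac{\langle E_\gamma+E_{e^+}+E_{e^-}\rangle}{W}\;\ge\;\frac{3+4m_\mu^2/m_{\pi^\pm}^2}{20}=0.2646 , \tag{11}$$

with equality for charged pions. The right-hand side is the known yield of the polarized $\pi\to\mu\to e$ chain [18]. Equation (11) bounds the injected energy that enters CMB limits, for which hadronic channels were discussed qualitatively in Ref. [19].

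### Error bands

With the spectra of Eqs. (5) and (7), the fitted $\pi^0$ signal has no shape error, and all other photons make the limit more conservative. The price is a larger statistical error. Compared to a fit with the true $\pi^0$ spectrum, the expected limit is weaker by

$$R=\frac{\|S_0\|}{\|S_*\|}.$$

| True spectrum | $R$ |
|---|---|
| massless phase space, 2, 3, 4, 5, 6 pions | 1.15, 1.10, 1.17, 1.26, 1.35 |
| massless $3\pi$ with the vector matrix element | 1.15 |
| $2\pi$, physical mass, $m_\chi=250$ MeV | 1.12 |
| $dn\propto p\,e^{-E_\pi/m}\,dE_\pi$, physical mass, $m_\chi=1$ GeV | 1.32 |
| the same, using both $n_0$ and $f$ | 1.13 |

*Table 3: Cost of the safe template for $w=E^2$ and known $f$.*

The costs in Tab. 3 replace the biases of 1.7 to 3.2 found in Sec. 3. They are examples, not a bound. Very soft or very narrow spectra are easier to see, so for them $R$ is larger, while the limit stays valid.

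The remaining hadronic uncertainty is the single number $f$. With no information on the final state, Eq. (8) fixes it to $0.31\pm0.11$ for isoscalar mediators. Rough information improves this quickly. Moving 20% of the total energy between pions and kaons changes $f$ by less than 0.03, and moving probability between purely pionic channels does not change it at all.

## 5 Outlook

We have replaced an estimated hadronic error on gamma-ray limits by a proven guarantee. The spectrum of Eq. (5) is valid for any hadronization with a given $\pi^0$ energy fraction and is optimal for that information. Theorem 1 gives its counterpart for other backgrounds and exposures. Below the nucleon threshold, the normalization needs only meson branching ratios for all isoscalar mediators, and for scalar, pseudoscalar and axial-vector mediators with any couplings.

Where exclusive data saturate the rate, as for a light dark photon, the fitted spectra of Refs. [1,2] remain the better central prediction. Our floors neglect isospin breaking and QED corrections in the primary state. Our telescope model neglects energy resolution and background systematics. For positrons we have an exact relation and an energy floor, but no optimal template. Above the nucleon threshold one inclusive input is still needed, and extracting $n_0$ and $f$ from the data of Ref. [15] is the natural next step.

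## A Proofs and decay inputs

### Theorem 1

As a function of $V$, $H$ is Lipschitz with $H(0)=0$. Hence $\hat H(0)=0$, and $\varphi$ is bounded, non-negative and non-increasing in $|u|$.

Because $\varphi$ is even in $u$, a single pion of rapidity $y$ contributes

$$\frac1{\mu\sinh y}\int_{-y}^ydu\;E\,w\,\varphi=\frac1{\mu\sinh y}\int_0^y\varphi\,dV=\frac{\hat H(y)}{\mu\sinh y}\ge g(y) \tag{12}$$

to $(\varphi,S_0)$. Pions at rest are included as the limit $y\to0$. Since $(\varphi,S_\text{rest})\ge0$, integrating over $dn$ gives $(\varphi,S)\ge G$. Therefore

$$(S_*,S)\ge\frac{G^2}{\|\varphi\|^2}=\|S_*\|^2 .$$

This proves (a). If $\hat H=H$, Eq. (12) is an equality, which proves (c).

For (b) we show that $S_*$ belongs to the allowed class. Let $d\nu=-d\varphi\ge0$ on $(0,U]$, including the final drop to zero at $U$. By Eq. (1), the pion distribution $dn=\mu\sinh y\,d\nu$ has the photon spectrum $\varphi$.

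On any interval where $\hat H>H$, minimality makes $\hat H$ linear in $V$, so $d\nu=0$ there. At the endpoint, either $\hat H=H$ or the slope is already zero. Thus $\nu$ is supported where $\hat H=H$, and

$$\int g\,dn=\int H\,d\nu=\int\hat H\,d\nu=\int d\nu(y)\int_0^y\varphi\,dV=\int_0^U\varphi^2\,dV=\|\varphi\|^2 .$$

After rescaling by $G/\|\varphi\|^2$, we see that $S_*$ is a pion-decay spectrum with moment $G$. Any safe $\psi$ must therefore satisfy

$$\|\psi\|^2\le(\psi,S_*)\le\|\psi\|\,\|S_*\| .$$

So $\|\psi\|\le\|S_*\|$, and equality requires $\psi=S_*$ wherever $w>0$. ∎

Any weighting of photons with a positive worst-case response can be rescaled into a safe template. The optimality therefore covers all weighted photon counts.

Validity does not require large counts. Let $t=A\varphi/B$ be bounded by $t_m$, and define

$$T=\sum_it(E_i)-\int tB\,dE,\qquad \tau=\langle T\rangle=\kappa\,(\varphi,S)\ge\kappa G .$$

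For Poisson counts and $\lambda>0$, the inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives

$$\ln\big\langle e^{-\lambda(T-\tau)}\big\rangle\le\frac{\lambda^2}2\left(\|\varphi\|^2+t_m\tau\right).$$

By Markov's inequality, $T\ge\tau-\sqrt{2L(\|\varphi\|^2+t_m\tau)}$ with probability at least $1-e^{-L}$. The largest $\tau$ obeying this, divided by $G$, is an upper limit on $\kappa$ with at least that coverage for every hadronization.

### Closed forms

For $w=E^\alpha$ we have $v=2\mu^{\alpha+1}\cosh(\alpha+1)u$. With $g=a+b\cosh y$,

$$\frac{dH}{dV}=\frac{a\cosh y+b\cosh2y}{2\mu^\alpha\cosh(\alpha+1)y}.$$

The ratio $\cosh ky/\cosh ly$ has the logarithmic derivative $k\tanh ky-l\tanh ly$, which is non-positive for $l\ge k$. For $a,b\ge0$ and $\alpha\ge1$ we therefore have $\hat H=H$.

At $\alpha=2$ we find $\|\varphi\|^2=Q/(2\mu)$. This gives Eq. (7), and Eq. (5) for $a=0$. The quoted choice of $(a,b)$ solves

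$$(aI_{11}+bI_{12},\;aI_{12}+bI_{22})\propto(1,\bar\gamma).$$

Then $S_*$ reproduces both $n_0$ and $f$, so the proof of (b) also applies to the class with both moments fixed.

With $c=\cosh u$, the three integrands behind Eq. (6) are

$$\frac c{4c^2-3},\qquad\frac12+\frac1{2(4c^2-3)},\qquad c-\frac1{3c}+\frac c{3(4c^2-3)} .$$

They are integrated by substituting $\sinh u$ or $\tanh u$.

For $g=m\cosh y$, a photon of energy $E$ enters $(\varphi,S)$ with the weight

$$w\varphi=E\;\frac{E^6+\mu^4E^2}{E^6+\mu^6},$$

which is at least $E$ for $E\ge\mu$. This is why non-pionic photons above $\mu$ may be counted in $f$.

### Examples

In the massless limit let $x=E/m_\chi$, and let $q(x)\propto xS_0$ be normalized to one. The safe spectrum has $q=1$, so $R^2=\int_0^1q^2\,dx$.

For $n$-body phase space with $n\ge3$, the pion density is proportional to $x(1-x)^{n-3}$. Equation (1) gives

$$q_n=n(n-1)\,x(1-x)^{n-2},\qquad R^2=\frac{n^2(n-1)}{(2n-1)(2n-3)},\qquad\int_0^1q_2\,q_n\,dx=\frac4{n+1},$$

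which also holds for $n=2$. The last two expressions yield the bias factors of Sec. 3.

The vector matrix element $|\vec p_1\times\vec p_2|^2$ gives the pion density $x^3(1-x)$. Then $q=5x(1-4x^3+3x^4)$ and $R^2=1.328$.

At physical mass, pions of a single rapidity have

$$R^2=\frac{4I_{22}\sinh3y}{3\sinh^22y}.$$

The exponential example has $S_0\propto e^{-\cosh u}$. We ignore the 0.6% of its energy that lies beyond the endpoint. In terms of Bessel functions,

$$R^2=\frac{I_{22}\,K_3(2)}{K_2(1)^2}=1.75,\qquad\bar\gamma=\frac{K_2(1)}{K_1(1)}=2.70 ,$$

where $(I_{11},I_{12},I_{22})=(0.752,\,1.649,\,7.147)$. Using both moments in Eq. (7) lowers this to $R^2=1.27$.

### Meson decays

The mean energy fraction of a decay product is frame independent if its mean rest-frame momentum vanishes. This holds for spinless parents by isotropy, and for $\omega$ and $\phi$ by parity. In a three-body decay of a particle with mass $M$, the share of daughter 1 obeys

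$$\frac{m_1}M\le\frac{E_1}M\le\frac{M^2+m_1^2-(m_2+m_3)^2}{2M^2}.$$

With the branching ratios of Ref. [20] we obtain Tab. 4.

| Parent | Mode: branching ratio × energy share | $\pi^0$ energy fraction | $\pi^0$ number |
|---|---|---|---|
| $K^\pm$ | $\pi\pi^0$: 0.2067 × 0.497; $\pi^0e\nu$: 0.0507 × (0.273–0.538); $\pi^0\mu\nu$: 0.0335 × (0.273–0.515); $\pi2\pi^0$: 0.0176 × (0.609–0.718) | 0.136–0.160 | 0.326 |
| $K_S$ | $2\pi^0$: 0.307 × 1 | 0.307 | 0.61 |
| $K_L$ | $3\pi^0$: 0.1952 × 1; $\pi^+\pi^-\pi^0$: 0.1254 × (0.271–0.380) | 0.229–0.243 | 0.71 |
| $\eta$ | $3\pi^0$: 0.326 × 1; $\pi^+\pi^-\pi^0$: 0.230 × (0.246–0.401) | 0.382–0.419 | 1.2 |
| $\omega$ | $3\pi$: 0.892 × 1/3; $\pi^0\gamma$: 0.083 × 0.515 | 0.340 | 0.97 |
| $\eta'$ | $\pi^+\pi^-\eta$: 0.425 and $2\pi^0\eta$: 0.224, with $\eta$ share 0.572–0.624; $\omega\gamma$: 0.025, with $\omega$ share 0.834 | 0.237–0.268 | 1.2 |
| $\phi$ | $K^+K^-$: 0.49; $K_SK_L$: 0.34; $3\pi$: 0.15 × 1/3; $\eta\gamma$: 0.013, with $\eta$ share 0.644 | 0.210–0.226 | 0.9 |

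*Table 4: Decay inputs. The last two rows use the earlier rows for their daughters. Omitted modes with a $\pi^0$ amount to about 1% or less and can only raise the lower bounds.*

### Theorem 2

Fix the multiplets and momenta of the primary hadrons. The amplitude is then an isospin tensor.

*(a)* For $I=0$ the reduced density matrix of each hadron commutes with isospin. By Schur's lemma it is proportional to the identity, so each pion is neutral with probability $1/3$. Each kaon is a $K^\pm$, $K_S$ or $K_L$ with probability $\frac12,\frac14,\frac14$, neglecting CP violation. Table 4 then gives Tab. 1.

Below the nucleon threshold $\sum_hx_h=1$, which proves Eq. (8). For $W<m_{\eta'}$ only $\pi$, $\eta$ and $\omega$ occur, and all three have $c_h\ge1/3$.

*Equation (9).* Let $P_i$ project pion $i$ onto its neutral state, which is the Cartesian isospin index 3. It commutes with the rotation by $\pi$ about the isospin 2-axis. The $I=0$ and $I=1$ components are even and odd under this rotation, so they do not interfere in $\langle P_i\rangle$.

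Complete the normalized $I=1$ component to a triplet $|\psi^a\rangle$. With an auxiliary isovector, labelled 0, form the singlet

$$|\Psi\rangle=\frac1{\sqrt3}\sum_a|a\rangle_0|\psi^a\rangle .$$

Then $\langle P_i\rangle=3\langle\Psi|P_0P_i|\Psi\rangle$. Since $\Psi$ is invariant, we may average over the direction $\hat n$ of the 3-axis. Using

$$\overline{\hat n_a\hat n_b\hat n_c\hat n_d}=\frac{\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}}{15},$$

we obtain

$$\langle P_i\rangle=\tfrac15\,\langle\Psi|\,1+X_{0i}+C_{0i}\,|\Psi\rangle .$$

Here $X_{0i}$ swaps the two indices, and $C_{0i}=\sum_{a,b}|aa\rangle\langle bb|\ge0$.

For any $k$ pions, $\sum_iX_{0i}$ is a Jucys–Murphy element. Its eigenvalues are contents of Young-diagram boxes, that is, column minus row [21]. For three-valued indices the diagrams have at most three rows, so every eigenvalue is at least $-2$. Hence

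$$\sum_{i\le k}\langle P_i\rangle\ge\frac{\max(k-2,0)}5 . \tag{13}$$

The $I=0$ component gives $k/3$ and obeys the same bound. Now order the $n$ pions so that $g_1\ge\dots\ge g_n\ge g_{n+1}\equiv0$. Summation by parts gives

$$\sum_ig_i\langle P_i\rangle=\sum_k(g_k-g_{k+1})\sum_{i\le k}\langle P_i\rangle\ge\frac15\sum_{i\ge3}g_i .$$

Averaging over configurations and adding the secondary pions proves Eq. (9).

*(b) and (c).* We sort the events into four classes.

1. An event with $\eta,\eta',\omega$ or $\phi$ yields at least 0.9 neutral pions on average, by Tab. 4.
2. An event with kaons contains at least two, by strangeness conservation, and yields at least $2\times0.326>0.65$.
3. An odd number of pions includes a $\pi^0$, by charge conservation.
4. An even number $n\ge4$ of pions yields at least $2/5$, by Eq. (13).

This proves (c). Scalar, pseudoscalar and axial-vector currents have $C=+1$, so their states have $G$-parity $(-1)^I$. An even number $n\ge2$ of pions is then isoscalar and yields $n/3\ge2/3$. This proves (b). ∎

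The events containing only light mesons form an isospin-invariant subspace at any $W$. Applying the same arguments within it gives the floors with $P_M$.

For the radiative channels, $\pi^0\gamma$ has $f>1/2$. For $\eta\gamma$ below the nucleon threshold, the $\eta$ share exceeds 0.54, so $f>0.20$. At $m_\chi=375$ MeV the line photon in $\eta\gamma$ lies above $\mu$ and may be counted in $f$. The entries $1/3$ in Tab. 2 therefore also hold with these channels included.

### Positron relations

A positron with rest-frame energy $\epsilon$ from a pion of rapidity $y$ has the flat spectrum $1/(2\epsilon\sinh y)$ for $|\ln(E/\epsilon)|<y$. Comparison with Eq. (1) gives Eq. (10).

For a charged meson of mass $M$ decaying to $\mu\nu$, let $r=m_\mu^2/M^2$. In the muon rest frame, let $z=2E_e/m_\mu$ and let $\theta$ be the angle to the muon flight direction. The polarized decay gives

$$dN=z^2\big[3-2z-(2z-1)\cos\theta\big]\,dz\,d\cos\theta,\qquad \frac{\epsilon}{M}=\frac z4\big[1+r+(1-r)\cos\theta\big].$$

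From $\langle z\rangle=7/10$ and $\langle z\cos\theta\rangle=-1/10$ we get $\langle\epsilon\rangle/M=(3+4r)/20$. This is 0.2646 for pions and 0.159 for kaons.

The $K^\pm$ decays to $\mu\nu$ with branching ratio 0.636 and passes more than 0.159 of its energy to charged pions. The $K_L$ passes more than 0.26 to charged pions. Dropping the leptons from semileptonic decays, their electromagnetic energy fractions are at least

$$K^\pm:\;0.136+0.636\times0.159+0.159\times0.2646=0.279,\qquad K_L:\;0.229+0.26\times0.2646=0.298 .$$

Up to rare modes, the other light mesons decay into pions, kaons and photons. The charged pion is therefore the minimum, which proves Eq. (11).
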